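\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\rk}{\operatorname{rk}}

\title[The Conjugacy Problem via linear algebra]{The Conjugacy Problem for ascending HNN-extensions of free groups via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Logan's theorem that ascending HNN-extensions of finitely generated free groups have decidable Conjugacy Problem. The main step solves orbit problems for free group endomorphisms by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}
Dehn's Conjugacy Problem asks for an algorithm which decides whether two given elements $u,v$ of a group are conjugate, written $u\sim v$. We consider it for the \emph{ascending HNN-extensions}
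\[
F\ast_\phi=\langle F,t\mid t^{-1}xt=\phi(x),\ x\in F\rangle,
\]
where $F$ is a finitely generated free group and $\phi\colon F\to F$ is an injective endomorphism. Our aim is a simpler proof of the following theorem of Logan \cite{Logan}.

\begin{theorem}[Theorem \ref{thm:CPbody}]\label{thm:CP}
There is an algorithm which, given $F$, $\phi$ and two elements of $F\ast_\phi$, decides whether these elements are conjugate.
\end{theorem}

\p{Dynamics of endomorphisms}
A short calculation, found in \cite{BMMV} for automorphisms and in \cite{Logan} in general, reduces Theorem \ref{thm:CP} to two statements about $F$.

\begin{theorem}[Theorem \ref{thm:orbitbody}]\label{thm:orbit}
Given an injective $\phi$ and $u,v\in F$, one can decide whether $\phi^p(u)\sim\phi^q(v)$ for some $p,q\geq0$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:twistedbody}]\label{thm:twisted}
Given an injective $\phi$ and $u,v\in F$, one can decide whether $u$ and $v$ are \emph{$\phi$-twisted conjugate}, that is, whether $u=x^{-1}v\phi(x)$ for some $x\in F$.
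\end{theorem}

Logan's proof of Theorem \ref{thm:orbit} uses Mutanguha's automorphic expansions \cite{MutStable}, a structure theorem for stable iterated pullbacks, a primitivity theorem, and the train track algorithms of Brinkmann \cite{Brinkmann} and Feighn--Handel \cite{FH}. Later work of Carvalho and Delgado on orbits \cite{CD} builds on that of Brinkmann and Logan. Theorem \ref{thm:twisted} is deduced in \cite{Logan} from Mutanguha's algorithm for fixed subgroups \cite{MutStable}, which extends that of Bogopolski and Maslakova \cite{BM}. We assume none of these results, not even for automorphisms.

\p{Linear algebra}
The Magnus expansion turns conjugacy classes into vectors and $\phi$ into a matrix. The key observation is that a class which is not periodic is already non-periodic in some finite-dimensional truncation. There the orbit problem for matrices leaves at most one exponent to test. The same vectors control how $\phi$ identifies conjugacy classes. This proves Theorem \ref{thm:orbit}, and Brinkmann's theorem with it, in about two pages and without train tracks. Nilpotent quotients have been used before to separate twisted conjugacy classes in examples \cite{Staecker}, but we have not found this argument in the literature.

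\p{Twisted conjugacy}
We also prove Theorem \ref{thm:twisted}, rather than importing it. Like Bogopolski and Maslakova, we follow the flow of Goldstein and Turner \cite{GT} and reduce questions about its rays to orbit problems. The saving is that we only show that an escaping ray \emph{has} a finite certificate, which can then be found by search. One train track map on one tree suffices for each ray. We need no stratification, no algorithm constructing train tracks or listing Nielsen paths, and no separate treatment of non-surjective maps. The price is that we get no bound on the running time.

Apart from standard facts on Stallings graphs, group actions on trees and non-negative matrices, we quote only the two classical results stated at the start of Section \ref{sec:orbits}.

\p{Outline of the paper}
Section \ref{sec:orbits} proves Theorem \ref{thm:orbit}. Section \ref{sec:twisted} deduces Theorem \ref{thm:twisted} from a proposition on attracting words, which is proved in Section \ref{sec:attracting}. Section \ref{sec:main} proves Theorem \ref{thm:CP}. A reader who grants the fixed subgroup algorithm, as \cite{Logan} does, needs only Sections \ref{sec:orbits} and \ref{sec:main}.

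\section{Brinkmann's conjugacy algorithm via linear algebra}\label{sec:orbits}
Throughout, $F$ has a fixed basis of size $r$, and $\phi\colon F\to F$ is injective. We use the following two results.
\begin{itemize}
\item Given a square rational matrix $M$ and rational vectors $\xi,\eta$, one can find $p\geq0$ with $M^p\xi=\eta$ or determine that there is none (Kannan--Lipton \cite{KL}).
\item Non-conjugate elements of $F$ have non-conjugate images in some quotient which is a finite $2$-group \cite[Proposition I.4.8]{LS} (see also \cite{Toinet}).
\end{itemize}

\subsection{Conjugacy classes as vectors}
Let $I$ be the augmentation ideal of $\mathbb ZF$. The Magnus expansion identifies $\mathbb ZF/I^k$ with the ring of polynomials in the non-commuting variables $a-1$, for $a$ in the basis, truncated to degree less than $k$. Let $W_k$ be its quotient by the additive span of all $xy-yx$. This is the free abelian group on the cyclic words of length less than $k$ in the variables.

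Put $V_k=W_k\otimes\mathbb Q$. The image $\overline u\in V_k$ of $u\in F$ depends only on the conjugacy class of $u$, and $\phi$ induces a computable linear map $\Phi$ of $V_k$ with $\Phi\overline u=\overline{\phi(u)}$.

\begin{lemma}\label{lem:linear}
Let $u,v\in F$.
\begin{enumerate}
\item If $\overline u=\overline v$ in every $V_k$, then $u\sim v$.
\item If $\overline v$ is $\Phi$-periodic in every $V_k$, then $\phi^m(v)\sim v$ for some $m\geq1$.
\item If $v^n$ is conjugate into $\phi^i(F)$ for some $n\neq0$, then $\overline v\in\Phi^iV_k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $u$ and $v$ are not conjugate in a finite $2$-group quotient $P$. The augmentation ideal of $\mathbb F_2P$ is nilpotent. So for large $k$, the group $W_k$ maps onto the quotient of $\mathbb F_2P$ by the span of all $xy-yx$, which has the conjugacy classes of $P$ as a basis. Thus $u$ and $v$ differ in $W_k$, which embeds in $V_k$.

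(2) On $I^j/I^{j+1}$, the map $\phi$ acts as the $j$th tensor power of its abelianisation. Hence the eigenvalues of $\Phi$ lie in a number field which does not depend on $k$. Let $m$ be the number of roots of unity in this field. On the span of a periodic orbit $\Phi$ has finite order, so it is diagonalisable there, with eigenvalues among these roots of unity. Therefore $\Phi^m\overline v=\overline v$ in every $V_k$, and (1) applies.

(3) As $v-1$ is nilpotent modulo $I^k$, the binomial theorem shows that $\overline{v^j}$ is a polynomial function of $j$. It lies in the subspace $\Phi^iV_k$ for all $j\in n\mathbb Z$, and hence for $j=1$.
\end{proof}

\subsection{Merging of conjugacy classes}
Say that a pair $(u,v)$ \emph{merges at time $j\geq1$} if $\phi^j(u)\sim\phi^j(v)$ but $\phi^{j-1}(u)\not\sim\phi^{j-1}(v)$. We show that merging stops at a computable time. The counting argument in the first half of the proof is due to Mutanguha \cite{MutDyn}.

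Recall that for $H\leq F$ of rank $r$, the double cosets $HzH$ with $H\cap zHz^{-1}\neq1$ correspond to the non-contractible components of the pullback of the Stallings graph of $H$ with itself \cite{Stallings,KM}. So they can be listed, together with the intersections. At most $4r^2$ of the intersections are non-cyclic: each such component contains a pair of vertices of valence at least three, and the Stallings graph has at most $2r$ of these vertices.

\begin{lemma}\label{lem:merge}
One can compute $j_0$ such that $\phi^{j_0}(u)\sim\phi^{j_0}(v)$ whenever $\phi^j(u)\sim\phi^j(v)$ for some $j\geq0$.
\end{lemma}

\begin{proof}
Write $H_j=\phi^j(F)$. Suppose that $z\notin H_1$ and $H_j\cap zH_jz^{-1}$ is non-cyclic. For $0\leq i<j$, the element $z_i=\phi^i(z)$ lies in $H_i\setminus H_{i+1}$, so these $j$ elements lie in distinct double cosets of $H_j$. Moreover, $H_j\cap z_iH_jz_i^{-1}$ contains the non-cyclic group $\phi^i(H_j\cap zH_jz^{-1})$. Hence $j\leq4r^2$.

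Now let $j>4r^2$. For each double coset $H_jzH_j$ with $z\notin H_1$ and non-trivial intersection, compute $c,c'\in F$ with
\[
H_j\cap zH_jz^{-1}=\langle\phi^j(c)\rangle,\qquad \phi^j(c')=z^{-1}\phi^j(c)z.
\]
If $(u,v)$ merges at time $j$ then, by injectivity, no element of $H_1$ conjugates $\phi^j(u)$ to $\phi^j(v)$. Therefore $u\sim c^n$ and $v\sim c'^n$ for a listed pair $(c,c')$ and some $n\neq0$. Roots in $F$ are unique, so $(c,c')$ also merges at time $j$. We can thus decide whether any pair merges at time $j$.

If $(u,v)$ merges at time $i+j$, then $(\phi^i(u),\phi^i(v))$ merges at time $j$. So any time at which no pair merges will serve as $j_0$, and it remains to show that there is such a time greater than $4r^2$.

Suppose not, and fix $j>4r^2$. Then there is one listed pair $(c,c')$, merging at time $j$, such that non-zero powers of $c$ and $c'$ are conjugate into $H_i$ for arbitrarily large $i$. By Lemma \ref{lem:linear}(3), both $\overline c$ and $\overline{c'}$ lie in $\bigcap_i\Phi^iV_k$. On this subspace $\Phi$ is injective, and $\Phi^j\overline c=\Phi^j\overline{c'}$, so $\overline c=\overline{c'}$. As $k$ is arbitrary we get $c\sim c'$, a contradiction.
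\end{proof}

\subsection{Orbits}
We first treat one exponent, and then two.

\begin{proposition}\label{prop:onesided}
Given $\phi,u,v$, one can find $p\geq0$ with $\phi^p(u)\sim v$ or determine that there is none.
\end{proposition}

\begin{proof}
Search simultaneously for $m\geq1$ with $\phi^m(v)\sim v$, and for $k$ such that $\overline v$ is not periodic in $V_k$. The latter is tested by applying Kannan--Lipton to $\Phi\overline v$ and $\overline v$. By Lemma \ref{lem:linear}(2), one search succeeds.

If we find $k$, then $\Phi^p\overline u=\overline v$ has at most one solution $p$. Find it by Kannan--Lipton, and test whether $\phi^p(u)\sim v$.

If we find $m$, and $\phi^p(u)\sim v$, then $\phi^p(u)\sim\phi^p(v')$ for some $v'$ in the orbit of $v$. By Lemma \ref{lem:merge}, $\phi^{j_0}(u)$ is conjugate to an element of that orbit. So it suffices to test all $p<j_0+m$.
\end{proof}

\begin{theorem}[Theorem \ref{thm:orbit}]\label{thm:orbitbody}
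Given $\phi,u,v$, one can decide whether $\phi^p(u)\sim\phi^q(v)$ for some $p,q\geq0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:merge}, a solution with $p\geq q$ exists if and only if $\phi^i(\phi^{j_0}(u))\sim\phi^{j_0}(v)$ for some $i\geq0$. Apply Proposition \ref{prop:onesided}, and repeat with $u$ and $v$ exchanged.
\end{proof}

The next consequence, obtained by a trick from \cite{Brinkmann}, is needed in Section \ref{sec:attracting}.

\begin{corollary}\label{cor:short}
Given $\phi$, $u\in F$ and $K\geq0$, one can decide whether $u$ is $\phi$-periodic and, if it is not, list the finitely many $p\geq0$ with $|\phi^p(u)|\leq K$.
\end{corollary}

\begin{proof}
Extend $\phi$ to $F\ast\langle a\rangle$ by $\phi(a)=a$. Then $\phi^p(u)=v$ if and only if $\phi^p(ua)\sim va$, so Proposition \ref{prop:onesided} also holds for equality. In particular, we can decide whether $\phi^p(\phi(u))=u$ for some $p$. If not, then by injectivity the orbit of $u$ meets each of the finitely many words of length at most $K$ at most once, and we can find when.
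\end{proof}

\section{Twisted conjugacy}\label{sec:twisted}
We view elements of $F$ as reduced words and as vertices of the Cayley tree, with metric $d$ and geodesics $[x,y]$. A \emph{letter} is a basis element or its inverse, and $\|\phi\|$ is the greatest length of the image of a letter. We start with Cooper's bounded cancellation lemma \cite{Cooper}.

\begin{lemma}\label{lem:BCC}
Given an injective homomorphism $\alpha\colon H\to F$ of finitely generated free groups with bases, one can compute $C$ such that $\alpha(x)$ is within $C$ of $[\alpha(y),\alpha(z)]$ whenever $x\in[y,z]$.
\end{lemma}

\begin{proof}
Let $p$ be the point of $[\alpha(y),\alpha(z)]$ nearest to $\alpha(x)$. The images of $[y,x]$ and $[x,z]$ are paths through $p$, so there are $x'\in[y,x]$ and $x''\in[x,z]$ whose images are within $\|\alpha\|$ of $p$. Only finitely many elements of $H$ have image of length at most $2\|\alpha\|$, and they can be listed because membership in $\alpha(H)$ is decidable. This bounds $d(x',x'')$, hence $d(x',x)$, and hence $d(\alpha(x),p)$.
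\end{proof}

Let $\psi\colon F\to F$ be injective. An infinite reduced word $X$, with prefixes $x_i$ of length $i$, is \emph{attracting} if $\psi(x_i)$ begins with $x_i$ for large $i$ and $|\psi(x_i)|-i\to\infty$. A finite reduced word is a \emph{$K$-barrier} if every $z\in F$ beginning with it satisfies $d(z,\psi(z))>K$. We prove the following in Section \ref{sec:attracting}.

\begin{proposition}\label{prop:barriers}
Given an injective $\psi$ and $K\geq0$, one can recursively enumerate a set of $K$-barriers which contains a prefix of every attracting word.
\end{proposition}

\begin{theorem}[Theorem \ref{thm:twisted}]\label{thm:twistedbody}
Given $\phi,u,v$, one can decide whether $u$ and $v$ are $\phi$-twisted conjugate.
\end{theorem}

\begin{proof}
Twisted conjugacy classes are the orbits of the right action $w\cdot x=x^{-1}w\phi(x)$. Let $C$ be the constant of Lemma \ref{lem:BCC} for $\phi$, and put $K=C+|u|+|v|+\|\phi\|+1$. Call $w$ \emph{short} if $|w|\leq K$, and \emph{long} otherwise. For long $w$, set $\theta(w)=w\cdot a$, where $a$ is the first letter of $w$; this is the flow of \cite{GT}. If $w$ is long and $a$ is any letter, then $a^{-1}w$ keeps its first letter when multiplied by $\phi(a)$. Hence
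\begin{equation}\label{eq:flow}
w\cdot a\text{ begins with }a^{-1}\iff w\text{ does not begin with }a.
\end{equation}

Let $\Gamma$ be the finite graph on the short words in which, for each short $w$ and each letter $a$, we join $w$ to the first short term of $w\cdot a,\ \theta(w\cdot a),\ \theta^2(w\cdot a),\dots$, if there is one. We show that $u$ and $v$ are twisted conjugate exactly when they are connected in $\Gamma$, and that $\Gamma$ is computable.

Adjacent vertices are twisted conjugate. Conversely, let $u=v\cdot x$ with $x=a_1\cdots a_n$ reduced, and put $x_i=a_1\cdots a_i$ and $w_i=v\cdot x_i$. The word $w_i$ labels the geodesic from $x_i$ to $v\phi(x_i)$. By Lemma \ref{lem:BCC}, this last point is within $C$ of $[v,v\phi(x)]=[v,xu]$, and so within $K$ of $[1,x]$. If $w_i$ is long, the geodesic must therefore start along $[1,x]$, so $w_i$ begins with $a_{i+1}$ or $a_i^{-1}$. That is, $\theta(w_i)$ is $w_{i+1}$ or $w_{i-1}$. By \eqref{eq:flow}, consecutive long terms move in the same direction. Thus successive short terms of $w_0,\dots,w_n$ are adjacent in $\Gamma$, and these connect $v$ to $u$.

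To compute $\Gamma$ we must decide whether the $\theta$-orbit of a given long word $w$ reaches a short word. Let $\psi(x)=w\phi(x)w^{-1}$. For as long as the orbit is defined, write $\theta^i(w)=w\cdot x_i$, where $x_i$ consists of the first letters of $w,\dots,\theta^{i-1}(w)$. By \eqref{eq:flow} the word $x_i$ is reduced, and
\begin{equation}\label{eq:psi}
\psi(x_i)=x_i\,\theta^i(w)\,w^{-1}.
\end{equation}
Iterate $\theta$ while enumerating $(K+|w|)$-barriers for $\psi$ by Proposition \ref{prop:barriers}. Answer ``yes'' if a short word appears. Answer ``no'' if the orbit repeats, or if some $x_i$ begins with an enumerated barrier. In the last case \eqref{eq:psi} shows that no later term is short.

This process halts. Indeed, if the orbit stays long and never repeats, then $|\theta^i(w)|\to\infty$, and by \eqref{eq:flow} there is no cancellation in $x_i\,\theta^i(w)$. By \eqref{eq:psi}, the $x_i$ are the prefixes of an attracting word, so one of them is eventually enumerated.
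\end{proof}

\section{Attracting words}\label{sec:attracting}
In this section we prove Proposition \ref{prop:barriers}. We define finite objects called certificates, show that certificates yield barriers, and then show that every attracting word has a certificate.

\subsection{Train track maps}
A \emph{splitting} of a finitely generated free group $A$ is a simplicial tree $T$, not a point, with a minimal action of $A$ whose edge stabilisers are trivial. There are finitely many orbits of edges, and vertex stabilisers are proper free factors of $A$. A \emph{representative} of an injective endomorphism $\psi$ of $A$ is a map $f\colon T\to T$, satisfying $f(gx)=\psi(g)f(x)$, which sends vertices to vertices and edges linearly to geodesics.

Suppose that $f$ sends no edge to a point, and let $Df(e)$ be the first edge of $f(e)$, for $e$ an oriented edge. A \emph{turn} is a pair of distinct oriented edges leaving the same vertex. It is \emph{illegal} if some power of $Df$ identifies the two edges, and \emph{legal} otherwise. A path is \emph{legal} if it is a geodesic taking only legal turns. We call $f$ a \emph{train track map} if the image of each edge is legal; then so is the image of each legal path.

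\begin{lemma}\label{lem:finite}
Let $f$ be a representative sending no edge to a point, and let $N$ be the number of orbits of oriented edges.
\begin{enumerate}
\item A turn is illegal if and only if $Df^N$ identifies its edges.
\item For each $j$, there are finitely many orbits of pairs of edges whose images under $f^j$ share an edge. In particular, there are finitely many orbits of illegal turns.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts hold because $\psi$ is injective and $A$ acts freely on edges. For (1), $Df$ is injective on each orbit. It is therefore injective on the union of the $Df$-periodic orbits, which contains the image of $Df^N$. For (2), given edges $e,e'$, only finitely many elements $\psi^j(g)$ carry an edge of $f^j(e')$ to an edge of $f^j(e)$.
\end{proof}

The next result is a form of the theorem of Bestvina and Handel \cite{BH}, known for injective endomorphisms \cite{DV,MutDyn}. Mere existence has a short proof, which follows their strategy, with Lipschitz maps as in \cite{Bestvina}.

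\begin{proposition}\label{prop:TT}
Suppose that $A\neq1$ and that $\psi(A)$ lies in no proper free factor of $A$. Then $\psi$ is represented by a train track map which, for some invariant metric, stretches all edges by a common factor $\lambda\geq1$. If $\lambda=1$, every turn is legal.
\end{proposition}

\begin{proof}
If $A$ is cyclic, take $T$ to be a line. Otherwise, consider all representatives $f$ on splittings without vertices of valence two, such as the Cayley tree. Let $M(f)$ be the matrix, indexed by orbits of edges, whose $(e,e')$ entry counts the translates of $e'$ in $f(e)$. These non-negative integer matrices have size at most $3\rk(A)-3$, so only finitely many spectral radii occur below any bound. Choose $f$ with least spectral radius $\lambda$ and, subject to this, fewest orbits of edges.

Collapsing a proper $f$-invariant union of orbits of edges would replace $M(f)$ by a principal submatrix, so there is no such union. Also $M(f)\neq0$, as $\psi(A)$ fixes no vertex. Perron--Frobenius theory gives $\lambda\geq1$ and the metric. If $\lambda=1$ then $M(f)$ is a permutation matrix, so $Df$ is injective.

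Suppose that, for $x$ interior to an edge, the image of that edge takes an illegal turn at $f(x)$. Fix a small $\epsilon>0$. For each illegal turn, first identified by $Df^j$ say, glue together the initial segments of length $\epsilon\lambda^{-j}$ of its two edges. The map $f$ respects these gluings, and no oriented edge is glued to a translate of itself. So the quotient is a tree with trivial edge stabilisers, carrying a $\lambda$-Lipschitz map which backtracks at $x$. Let $T'$ be its minimal subtree, with vertices of valence two forgotten and length function $\ell$. As $\epsilon$ is small, $x$ is interior to an edge $e_0$ of $T'$. Projecting to $T'$ and straightening on edges gives a $\psi$-equivariant map $f'$ with $\ell(f'(e))\leq\lambda\ell(e)$ for all edges $e$, strictly for $e_0$.

The map $f'$ need not send vertices to vertices; we correct this by averaging. Let $M_{ee'}$ be the length of $f'(e)$ inside translates of $e'$, divided by $\ell(e')$. Let $S$ consist of $e_0$ and the orbits from which $e_0$ is reached by a chain of non-zero entries, and restrict $M$ and $\ell$ to $S$. Then $M\ell\leq\lambda\ell$, and $M^n\ell<\lambda^n\ell$ in every coordinate for large $n$. So $M$ has spectral radius less than $\lambda$, and $\omega M\leq\mu\omega$ for some $\mu<\lambda$ and some positive row vector $\omega$.

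For a point $q$ of $e'\in S$, let $n_e(q)$ count the translates of $q$ in $f'(e)$. The mean of $\sum_{e\in S}\omega_en_e(q)$ over $q\in e'$ is at most $\mu\omega_{e'}$. Choose an interior point $q_{e'}$ where the sum is at most this, and no translate of which is the image of a vertex. Collapsing the edges outside $S$ gives a splitting without vertices of valence two, whose vertices correspond to the components of $T'$ minus the translates of the $q_{e'}$. Images of edges outside $S$ avoid these translates, so $f'$ induces a representative $f''$ on this splitting, with matrix $(n_e(q_{e'}))$. Then $\omega M(f'')\leq\mu\omega$, contradicting the minimality of $\lambda$.
\end{proof}

\subsection{Certificates and barriers}
Let $f$ be a train track map and $\sigma=[a,b]$ an edge path. Call $\sigma$ \emph{stable} if, for all $k\geq0$, the geodesic $[f^k(a),f^k(b)]$ is non-trivial and its two end edges, oriented inwards, are the images under $Df^k$ of those of $\sigma$. Edges are stable, and so is any concatenation of stable paths at legal turns. Call $\sigma$ \emph{periodic} if $(f^m(a),f^m(b))=(ga,gb)$ for some $m\geq1$ and $g\in A$. In that case stability need only be checked for $k\leq m$.

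A \emph{certificate} for an injective $\psi\colon F\to F$ consists of:
\begin{enumerate}
\item a finitely generated $A\leq F$ with $\psi(A)\leq A$, and a train track map $f\colon T\to T$ representing $\psi|_A$;
\item a vertex $o$, with a decomposition of the non-trivial path $[o,f(o)]$ into edges and stable periodic paths which meet at legal turns.
\end{enumerate}
We also require that the end of $[o,f(o)]$ makes a legal turn with $Df(e_0)$, where $e_0$ is its first edge. A splitting is specified by a finite marked graph and a subgraph to be collapsed, and $f$ by the images of finitely many vertices. Legality is decidable by Lemma \ref{lem:finite}. So the certificates for $\psi$ can be recursively enumerated.

As $[o,f(o)]$ is stable, the paths $[f^k(o),f^{k+1}(o)]$ concatenate to a geodesic ray, the \emph{ray of the certificate}, along which the edges $Df^k(e_0)$ lie in order. Among these edges find $e$ with $Df^m(e)=ge$ for some $m\geq1$ and $g\in A$. Put
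\[
h(x)=\psi^m(x)g,\qquad y_k=h^k(1),\qquad \chi(x)=g^{-1}\psi^m(x)g.
\]
Then $Df^{mk}(e)=y_ke$ and $y_k^{-1}y_{k+1}=\chi^k(g)$. The next lemma carries the order of the edges $y_ke$ over to the Cayley tree of $F$.

\begin{lemma}\label{lem:between}
Let $T$ be a splitting of $A\leq F$, and let $\Delta$ be a finite subtree which contains an edge of each orbit and meets $a\Delta$ for each $a$ in a basis of $A$. One can compute $B$ such that, for $x,y,z\in A$, if an edge of $x\Delta$ lies in the convex hull of $y\Delta\cup z\Delta$, then $x$ is within $B$ of $[y,z]$.
\end{lemma}

\begin{proof}
The translates of $\Delta$ along the geodesic from $y$ to $z$ in the Cayley tree of $A$ have connected union. So one of them, $x'\Delta$, shares an edge with $x\Delta$. This leaves finitely many possibilities for $x^{-1}x'$, and $x'$ is near $[y,z]$ by Lemma \ref{lem:BCC} for the inclusion $A\to F$.
\end{proof}

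Taking $\Delta$ to contain $e$, we find that $y_j$ is within $B$ of $[y_i,y_l]$ whenever $i\leq j\leq l$. As $y_0=1$ and the $y_k$ are distinct, they converge to an infinite word $Y$, and $y_k$ shares at least its first $|y_k|-B$ letters with $Y$.

\begin{lemma}\label{lem:barrier}
Given $K$ and a certificate for which $g$ is not $\chi$-periodic, one can compute a prefix of $Y$ which is a $K$-barrier.
\end{lemma}

\begin{proof}
Here \emph{near} means within a distance computable from $K$ and the certificate. The map $h$ sends near points to near points and, by Lemma \ref{lem:BCC}, sends points of $[x,x']$ near to $[h(x),h(x')]$.

Suppose $d(z,\psi(z))\leq K$. Then $h(z)$ is near $z$, and $h(1)$ is near $1$. Let $p$ be the longest common prefix of $z$ and $Y$. For large $l$, it is the centre of the tripod on $1,z,y_l$. So $h(p)$ is near all three sides of the tripod on $1,z,y_{l+1}$, and hence near its centre, which is again $p$.

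Since $p\in[y_0,y_l]$, we have $p\in[y_k,y_{k+1}]$ for some $k$. Then $h(p)$, and so $p$, is near $[y_{k+1},y_{k+2}]$. These two segments overlap in length at most $B$, so $p$ is near $y_{k+1}$. Therefore $y_{k+1}$ is near $h(y_{k+1})$, which gives a computable bound on $|\chi^{k+1}(g)|$. By Corollary \ref{cor:short} we can bound $k$, and so compute $n$, independent of $z$, with $|p|\leq n$. The prefix of $Y$ of length $n+1$ is a $K$-barrier.
\end{proof}

\subsection{Existence of certificates}
The paths $\rho_i$ in the next proof are the periodic Nielsen paths of train track theory; compare \cite[Lemmas 4.2.5 and 4.2.6]{BFH}.

\begin{lemma}\label{lem:ray}
Let $f\colon T\to T$ be as in Proposition \ref{prop:TT}, and let $R$ be a ray in $T$ such that the path $f(R)$ converges to the same end as $R$. Suppose that, for every edge $E$ far enough along $R$, all edges of $R$ in $f(E)$ come strictly after $E$. Then, after subdividing $T$, some subray of $R$ is the ray of a certificate.
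\end{lemma}

\begin{proof}
If some subray is legal, then $f$ embeds a further subray into $R$, and any vertex $o$ far enough along will do. Otherwise $\lambda>1$, and we cut $R$ at its illegal turns into maximal legal segments $L_i=[t_i,t_{i+1}]$. All indices below are large.

\smallskip\noindent\emph{The map $f$ shifts the segments.}
Suppose that the path $f(R)$ first crosses the first edge of $L_j$ while running along $f(L_{n(j)})$. This crossing is in the positive direction, and $n(j)<j$ by hypothesis. Each $f(L_i)$ is legal, so shares edges with at most one $L_j$. Hence $n$ is strictly increasing, so $j-n(j)$ is non-increasing and eventually equals a constant $s\geq1$. As $f(R)$ covers a subray of $R$, it follows that $f(L_i)\cap R=L_{i+s}$, with orientations agreeing.

The segment $[t_{i+s},f(t_i)]$ is common to $f(L_{i-1})$ and $f(L_i)$. Its length $c_i$ is bounded, by Lemma \ref{lem:finite}(2) with $j=1$. The numbers $c_i,c_{i+s},\dots$ are not all zero, because the turn at $t_i$ is illegal.

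\smallskip\noindent\emph{The points which stay on $R$.}
Let $J_i$ be the set of $x\in L_i$ with $f^k(x)\in L_{i+ks}$ for all $k\geq0$. It is a nested intersection of closed intervals, so is a closed interval or a point, and $f(J_i)=J_{i+s}$. Let $\rho_i$ be the segment of $R$ between $J_{i-1}$ and $J_i$. The vertex $t_i$ cuts it into two \emph{legs}. A point of a leg at distance $\delta$ from $t_i$ is sent to the corresponding leg of $\rho_{i+s}$, at distance $\lambda\delta-c_i$ from $t_{i+s}$, unless this number is negative, when it leaves $R$. Only the outer endpoint never leaves, so both legs have length
\[
l_i=\sum_{k\geq0}c_{i+ks}\lambda^{-k-1}.
\]
This is positive and bounded. In particular, $J_i$ lies in the interior of $L_i$.

\smallskip\noindent\emph{The paths $\rho_i$ lie in finitely many orbits.}
Let $\widehat\rho_i$ be the smallest edge path containing $\rho_i$. It determines $\rho_i$, since the images under $f^k$ of its two legs overlap in length $\lambda^kl_i-l_{i+ks}$, and this determines $l_i$ in the limit. It has boundedly many edges, and edge stabilisers are trivial. So it suffices to show that the turns taken by the $\rho_i$ lie in finitely many orbits. This holds for the illegal turns, so consider the turn at an interior vertex of a leg.

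Followed backwards, this turn is a $Df$-iterate of a turn taken either by the image of an edge or by one of the first $s$ paths $\rho_i$. These form a finite set $S_0$ of orbits.

Followed forwards, the vertex is interior to a leg for a last time, say of $\rho_j$, and is then within $c_j/\lambda$ of $t_j$. Let $E\subseteq L_{j-1}$ and $E'\subseteq L_j$ be the edges whose images contain the two edges of $R$ at $t_{j+s}$. The vertex lies between $E$ and $E'$, and $f^{N+1}(E)$ and $f^{N+1}(E')$ share an edge by Lemma \ref{lem:finite}(1). By Lemma \ref{lem:finite}(2), the turn now lies in a fixed finite set $S_1$ of orbits.

Now $Df$ acts on the set of orbits of legal turns, and a trajectory which visits $S_1$ infinitely often is finite. So only finitely many orbits lie on a trajectory from $S_0$ to $S_1$, as required.

\smallskip\noindent\emph{The certificate.}
As $f$ sends the endpoints of $\rho_i$ to those of $\rho_{i+s}$, the paths $\rho_i$ are periodic for large $i$. Subdivide $T$ at the finitely many orbits of their endpoints; $f$ remains a train track map. Each endpoint lies in some $J_i$, near which $f$ maps $R$ into $R$ preserving orientation. Hence the $\rho_i$ are stable, and the turns of $R$ at their endpoints are legal. If $o$ is the initial point of $\rho_i$, then $[o,f(o)]=\rho_iJ_i\cdots\rho_{i+s-1}J_{i+s-1}$ gives the required decomposition.
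\end{proof}

For a finitely generated $A\leq F$, let $\partial A$ be the set of infinite reduced words which are limits of elements of $A$. These are the words which can be read from the basepoint of its Stallings graph, so $\partial A\cap\partial A'=\partial(A\cap A')$. By Lemma \ref{lem:BCC}, injective homomorphisms extend to injections of boundaries.

\begin{lemma}\label{lem:exists}
Every attracting word $X$ is the word $Y$ of some certificate for which $g$ is not $\chi$-periodic.
\end{lemma}

\begin{proof}
We have $\psi(X)=X$. Moreover, by Lemma \ref{lem:BCC} and the definition of attracting:
\begin{itemize}
\item[$(\dagger)$] if $x\to X$ at bounded distance from the ray $[1,X)$, then so does $\psi(x)$, and $|\psi(x)|-|x|\to\infty$.
\end{itemize}

Let $A$ be a free factor of $F$ of least rank with $X\in\partial A$. Since $A\cap\psi(F)$ is a free factor of $\psi(F)$ with $X=\psi(X)$ in its boundary, $\psi^{-1}(A)$ is a free factor of $F$ with $X$ in its boundary. So is $A\cap\psi^{-1}(A)$, and minimality gives $\psi(A)\leq A$. As $X\in\partial\psi(A)$, minimality also shows that $\psi(A)$ lies in no proper free factor of $A$. Take $f\colon T\to T$ from Proposition \ref{prop:TT}, and $\Delta$ and $B$ as in Lemma \ref{lem:between}.

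Let $1=g_0,g_1,\dots$ be the ray to $X$ in the Cayley tree of $A$. It stays at bounded distance from $[1,X)$. If a vertex of $T$ lay in infinitely many $g_i\Delta$, then $X$ would lie in the boundary of its stabiliser, a proper free factor of $A$. So the subtrees $g_i\Delta$, each of which meets the next, converge to an end of $T$. Let $R$ be a ray from $\Delta$ to this end. Each edge $E$ of $R$ lies in $g_E\Delta$ for some $g_E$ among the $g_i$.

We check the hypotheses of Lemma \ref{lem:ray}. Both $g_i$ and $\psi(g_i)$ tend to $X$, so by Lemma \ref{lem:between} any fixed edge lies outside the convex hull of $g_i\Delta\cup\psi(g_i)\Delta$ for large $i$. Hence $\psi(g_i)\Delta$ converges to the end of $R$. So does $f(g_i\Delta)=\psi(g_i)f(\Delta)$, and therefore so does $f(R)$. Next, let $E'$ be an edge of $R$ in $f(E)$. Then $g_{E'}$ is at bounded distance from $\psi(g_E)$, so $|g_{E'}|>|g_E|+B$ for $E$ far along $R$, by $(\dagger)$. By Lemma \ref{lem:between}, $E'$ does not lie in the convex hull of $\Delta\cup g_E\Delta$, so it comes strictly after $E$.

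We thus have a certificate whose edges $y_ke$ lie on $R$. Then $y_k\to X$ at bounded distance from $[1,X)$, so $Y=X$. Finally, $(\dagger)$ gives $|\chi^k(g)|\geq|y_{k+1}|-|y_k|\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barriers}]
Enumerate the certificates for $\psi$. Using Corollary \ref{cor:short}, discard those for which $g$ is $\chi$-periodic, and for each of the others output the barrier of Lemma \ref{lem:barrier}. By Lemma \ref{lem:exists}, every attracting word has a prefix in this list.
\end{proof}

\section{Ascending HNN-extensions of free groups}\label{sec:main}
We finish with the reduction from \cite{BMMV,Logan}.

\begin{theorem}[Theorem \ref{thm:CP}]\label{thm:CPbody}
There is an algorithm which, given $F$, $\phi$ and two elements of $F\ast_\phi$, decides whether these elements are conjugate.
\end{theorem}

\begin{proof}
The relations $xt=t\phi(x)$ and $t^{-1}x=\phi(x)t^{-1}$ rewrite any word as $t^qxt^{-p}$, with $x\in F$ and $p,q\geq0$. Conjugate elements have the same exponent sum in $t$. So, after conjugating the inputs and inverting both if necessary, we may assume that they are $ut^{-n}$ and $vt^{-n}$, with $u,v\in F$ and $n\geq0$. Since $F$ embeds in $F\ast_\phi$, the element $t^qxt^{-p}$ conjugates $vt^{-n}$ to $ut^{-n}$ if and only if
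\[
\phi^p(u)=x^{-1}\phi^q(v)\phi^n(x)
\]
holds in $F$. If $n=0$, Theorem \ref{thm:orbitbody} decides whether such $p,q,x$ exist. If $n\geq1$, then every $w\in F$ is $\phi^n$-twisted conjugate to $\phi^n(w)=w^{-1}w\phi^n(w)$, so we may assume that $p,q<n$. Apply Theorem \ref{thm:twistedbody}, with the endomorphism $\phi^n$, to these $n^2$ pairs $(\phi^p(u),\phi^q(v))$.
\end{proof}

\end{document}
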